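# A short proof of the Latushkin–Li–Stanislavova theorem on the linearized 2D Euler operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latushkin, Li and Stanislavova studied the two-dimensional Euler equation linearized at a single Fourier mode. They found the essential spectrum, bounded the number of nonimaginary eigenvalues, and proved the spectral mapping theorem. We prove all of these results in about a page. The main observation is that the operator is the direct sum of a bounded operator and an operator similar to a skew-adjoint one. No resolvent estimates, Gearhart–Prüss theorem or Pontryagin space theory are needed. A separate short argument shows that the eigenvalue bound is an equality for every wave vector.

## 1. The theorem

Fix $p\in\mathbb Z^2\setminus\{0\}$ and $\Gamma\in\mathbb C\setminus\{0\}$. In the normalization of [LLS], the Euler equation on the torus, linearized at the vorticity $\operatorname{Re}(\Gamma e^{ip\cdot x})$, is governed by the operator

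$$
(Lf)_k=\Gamma\,a(p,k-p)\,f_{k-p}+\bar\Gamma\,a(-p,k+p)\,f_{k+p},\qquad k\in\mathbb Z^2 .
$$

Here
$$a(k,l)=\tfrac12\big(|k|^{-2}-|l|^{-2}\big)\det(k,l),$$
and $a(k,l)=0$ if $k=0$ or $l=0$. The operator acts in $\ell^2(\mathbb Z^2)$, with domain $\{f\in\ell^2: Lf\in\ell^2\}$.

Call a set $\Sigma=q+\mathbb Zp$, with $q\in\mathbb Z^2$, a *class*. Since $L$ couples only modes in the same class, it is the orthogonal sum of its bounded restrictions $L_\Sigma$ to the spaces $\ell^2(\Sigma)$. Put

$$
\beta_\Sigma=\frac{\Gamma\det(p,q)}{2|p|^2},\qquad
D=\{k\in\mathbb Z^2:\ |k|<|p|,\ k\notin\mathbb Rp\},\qquad \varkappa=\#D .
$$

The number $\beta_\Sigma$ does not depend on the choice of $q\in\Sigma$. The essential spectrum $\sigma_{\rm ess}$ is the spectrum with the isolated eigenvalues of finite algebraic multiplicity removed. Eigenvalues are always counted with algebraic multiplicity.

**Theorem 1** (Latushkin–Li–Stanislavova [LLS]). *The operator $L$ generates a strongly continuous group, and the following hold.*

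**(a)** $\sigma_{\rm ess}(L)=i\mathbb R$.

**(b)** *The set $\sigma(L)\setminus i\mathbb R$ consists of at most $2\varkappa$ eigenvalues and is symmetric about both axes.*

**(c)** $\sigma(e^{tL})=e^{t\sigma(L)}$ *for every real $t\ne0$.*

**(d)** $\sigma(L)=\bigcup_\Sigma\sigma(L_\Sigma)$ *and* $\sigma_{\rm ess}(L_\Sigma)=i[-2|\beta_\Sigma|,2|\beta_\Sigma|]$. *Only classes that meet $D$ can have nonimaginary spectrum.*

### Previous proofs

Li [Li] introduced the classes and studied their spectra using Weyl's theorem. He also used Arnold's energy–Casimir form to show that each class missing the disk $|k|\le|p|$ is Lyapunov stable.

The proof in [LLS] passes from $L_\Sigma$ to an auxiliary Jacobi matrix with the same nonzero spectrum. It then divides the classes into three ranges, depending on $\operatorname{Re}\lambda$, and proves resolvent bounds that are uniform over the classes and along vertical lines. Part (c) follows from the Gearhart–Prüss theorem, and the bound in (b) from the theory of selfadjoint operators in Pontryagin spaces. The later treatment of (a) and (c) for the $\alpha$-Euler equations in [DLMVW] follows [LLS].

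There are also routes through general theory. Shvydkoy and Latushkin [SL] describe the essential spectrum for general steady flows. Lin and Zeng [LZ] prove an index formula and an exponential trichotomy for linear Hamiltonian systems. They use a seven-block triangular decomposition obtained from Pontryagin's invariant subspace theorem.

It is classical that the negative index of a conserved form bounds the number of unstable modes. A short proof for eigenvectors is given in [CCDV, Lemma 2.1].

Dullin and Marangell [DM, Theorem 6.2] proved that the bound in (b) is attained when the coordinates of $p$ are coprime. Their proof uses Hill determinants, an Evans function and a bifurcation analysis. Related counts for shear flows are derived from the Lin–Zeng formula in [LX].

### What is new

The contribution is the proof in Section 2. Its main step is the explicit splitting

$$
L=(\text{bounded})\oplus(\text{similar to skew-adjoint}).
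$$

The stability of individual classes outside the disk was already known from [Li] and [LLS]. We observe that a single similarity, with condition number at most $\sqrt2$, makes all but finitely many classes skew-adjoint at once. This replaces the entire resolvent analysis and the Gearhart–Prüss theorem.

The use of Weyl's theorem in Step 1 is as in [Li, LLS]. Step 2 is the classical index argument, applied to decaying solutions so that Jordan chains and the kernel of the form need no separate treatment.

The proof uses no result from the papers above. It relies on two textbook facts.

* **Weyl's theorem** [RS, §XIII.4, Lemma 3]. If $A$ is bounded, $\sigma(A)$ has empty interior and connected complement, and $K$ is compact, then $\sigma_{\rm ess}(A+K)=\sigma_{\rm ess}(A)$.
* **Functional calculus.** If $B$ is bounded, then $\sigma(e^{tB})=e^{t\sigma(B)}$. If $M$ is skew-adjoint, then it generates a strongly continuous unitary group, and $\sigma(e^{tM})$ is the closure of $e^{t\sigma(M)}$.

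Section 3 is a supplement and is not needed for Theorem 1. It proves the Dullin–Marangell equality without determinants and without the coprimality assumption.

**Theorem 2.** *For every $p\neq0$ and every class $\Sigma$, the operator $L_\Sigma$ has exactly $\#(\Sigma\cap D)$ eigenvalues in each of the half-planes $\operatorname{Re}\lambda>0$ and $\operatorname{Re}\lambda<0$. Hence $L$ has exactly $2\varkappa$ nonimaginary eigenvalues.*

## 2. Proof of Theorem 1

Set
$$
s_k=1-\frac{|p|^2}{|k|^2}\quad(k\notin\mathbb Rp),\qquad s_k=1\quad(k\in\mathbb Rp).
$$
Then $s_k\le1$, $s_k\to1$ as $|k|\to\infty$, and $s_k<0$ exactly when $k\in D$. For every $k$ we have $a(\pm p,k)=\pm s_k\det(p,k)/(2|p|^2)$. Therefore

$$
L_\Sigma=A_\Sigma S_\Sigma,\qquad
(A_\Sigma f)_k=\beta_\Sigma f_{k-p}-\bar\beta_\Sigma f_{k+p},\qquad
(S_\Sigma f)_k=s_kf_k. \tag{1}
$$

The operator $A_\Sigma$ is skew-adjoint and $S_\Sigma$ is selfadjoint. When the class is fixed, we write simply $A$, $S$ and $\beta$.

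**Step 1: the essential spectrum of one class.** Under Fourier series, $A$ becomes multiplication by $\beta e^{iy}-\bar\beta e^{-iy}$. So $\sigma(A)=\sigma_{\rm ess}(A)=i[-2|\beta|,2|\beta|]$. The difference $L_\Sigma-A=A(S-I)$ is compact because $s_k\to1$. By Weyl's theorem,

$$
\sigma_{\rm ess}(L_\Sigma)=i[-2|\beta_\Sigma|,2|\beta_\Sigma|]. \tag{2}
$$

In particular, the nonimaginary spectrum of $L_\Sigma$ consists of isolated eigenvalues of finite multiplicity.

**Step 2: a decaying solution is determined by its modes in $D$.** The form $Q(f)=\langle Sf,f\rangle=\sum_{k\in\Sigma} s_k|f_k|^2$ is conserved by $\dot f=L_\Sigma f$, since
$$
\tfrac{d}{dt}Q(f)=2\operatorname{Re}\langle ASf,Sf\rangle=0 .
$$
Hence $Q$ vanishes on the linear space
$$
E=\{f\in\ell^2(\Sigma):\ \|e^{tL_\Sigma}f\|\to0\text{ as }t\to+\infty\}.
$$

Suppose that $f\in E$ vanishes on $\Sigma\cap D$. Then every term of the sum $Q(f)=0$ is nonnegative, so $Sf=0$. By (1), $L_\Sigma f=0$. Thus $e^{tL_\Sigma}f$ is constant and tends to zero, so $f=0$. This proves that $\dim E\le\#(\Sigma\cap D)$.

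The space $E$ contains every generalized eigenvector with $\operatorname{Re}\lambda<0$. The same argument with $t\to-\infty$ covers $\operatorname{Re}\lambda>0$. Hence

$$
L_\Sigma\text{ has at most }\#(\Sigma\cap D)\text{ eigenvalues on each side of }i\mathbb R. \tag{3}
$$

For $|\zeta|=1$, conjugation by the unitary map $f_{q+np}\mapsto\zeta^nf_{q+np}$ replaces $\beta$ by $\zeta\beta$ in (1). So $L_\Sigma$ is unitarily equivalent to $-L_\Sigma$ and to its own entrywise complex conjugate. Its spectrum, with multiplicities, is therefore symmetric about both axes.

**Step 3: the splitting.** Since $s_k\to1$, only finitely many classes contain a point with $s_k<\frac12$. Let $B$ be the direct sum of their operators $L_\Sigma$, and let $N$ be the direct sum of all the others. Then
$$
L=B\oplus N,\qquad B\text{ bounded}.
$$
On the classes that make up $N$ we have $\frac12\le s_k\le1$. So $R=\operatorname{diag}(\sqrt{s_k})$ is bounded and boundedly invertible there, and

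$$
RNR^{-1}=\bigoplus_\Sigma S_\Sigma^{1/2}A_\Sigma S_\Sigma^{1/2}. \tag{4}
$$

The right side is an orthogonal sum of bounded skew-adjoint operators on its natural domain, so it is skew-adjoint. Hence $N$ and $L$ generate strongly continuous groups, and $\sigma(N)\subset i\mathbb R$.

For each integer $j\ge2$, the class of $j(-p_2,p_1)$ has $s_k\geq\frac34$, so it belongs to $N$. It has $\beta_\Sigma=j\Gamma/2$, so the segments (2) of these classes cover $i\mathbb R$. The spectrum of a direct sum contains that of each summand. Therefore

$$
\sigma(N)=i\mathbb R,\qquad \sigma(L)=\sigma(B)\cup i\mathbb R=\bigcup_\Sigma\sigma(L_\Sigma). \tag{5}
$$

Since $B$ is a finite sum, Steps 1 and 2 show that $\sigma(L)\setminus i\mathbb R$ is a symmetric set of isolated eigenvalues. Their total multiplicity is at most $2\sum_\Sigma\#(\Sigma\cap D)=2\varkappa$. No point of $i\mathbb R$ is isolated in $\sigma(L)$. This proves (a) and (b). Part (d) is contained in (2), (3) and (5).

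Finally, apply the functional calculus to $B$ and to (4). For $t\ne0$ it gives
$$
\sigma(e^{tL})=\sigma(e^{tB})\cup\sigma(e^{tN})
=e^{t\sigma(B)}\cup\{z:|z|=1\}=e^{t\sigma(L)}.
$$
This proves (c). ∎

## 3. Supplement: proof of Theorem 2

Fix a class $\Sigma=q+\mathbb Zp$ and let $m=\#(\Sigma\cap D)$. By (3) we may assume $m\ge1$, so that $\beta\ne0$. After the unitary conjugation of Step 2 and multiplication by a positive constant, we may take $\beta=i/2$. We index the point $q+np$ by $n$. Then
$$
s_n=1-\frac1{(n+\theta)^2+\mu^2},\qquad
\theta=\frac{p\cdot q}{|p|^2},\qquad \mu=\frac{|\det(p,q)|}{|p|^2}>0 .
$$

Put $T=SA=-L_\Sigma^*$. By the symmetry in Step 2, it suffices to show that $T$ has exactly $m$ eigenvalues with $\operatorname{Re}\lambda>0$. We will count the eigenvalues of a damped operator and then remove the damping. The following lemma prevents any loss in the limit. Its proof adapts Howard's identity for the Rayleigh equation [H].

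**Lemma.** *The operator $T$ has no eigenvalue on $i\mathbb R$.*

*Proof.* Identify $(u_n)\in\ell^2$ with the function $u(y)=\sum u_ne^{i(n+\theta)y}\in L^2_{\rm loc}(\mathbb R)$. Then $A$ is multiplication by $i\cos y$. Also $S=I-P^{-1}$, where $P=\mu^2-\partial_y^2$ acts on functions with $u(y+2\pi)=e^{2\pi i\theta}u(y)$.

Suppose that $Tu=icu$ with $c\in\mathbb R$. Put $w=\cos y-c$ and $\psi=P^{-1}(u\cos y)$. Then $\psi\in H^2_{\rm loc}\subset C^1$, and
$$
\psi=wu,\qquad \psi''=\mu^2\psi+w''u .
$$
Let $Z$ be the zero set of $w$, which is discrete and possibly empty. Off $Z$, the equations show that $\psi$ and $u$ are smooth, and
$$(w^2u')'=w\psi''-w''\psi=\mu^2w^2u.$$
Thus the $2\pi$-periodic function
$$
G=w^2\operatorname{Re}(u'\bar u)=\operatorname{Re}(\psi'\bar\psi)-\frac{w'}{w}|\psi|^2
$$
satisfies
$$G'=w^2\big(|u'|^2+\mu^2|u|^2\big)\ge0\quad\text{off }Z.$$

Let $y_0\in Z$. Since $\psi/w=u$ is locally square integrable, $\psi(y_0)=0$. Hence $\psi=O(|y-y_0|)$. The zero of $w$ has finite order, so $w'/w=O(|y-y_0|^{-1})$. It follows that $G(y)\to0$ as $y\to y_0$.

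So $G$ extends to a continuous, nondecreasing, periodic function on $\mathbb R$. Such a function is constant, and the formula for $G'$ gives $u=0$. ∎

We use one more standard fact [K, Ch. IV, §3.4]. If a contour avoids the spectrum of a bounded operator, then the rank of the associated Riesz projection is unchanged by perturbations of small norm.

**Counting with damping.** This is the homotopy argument familiar from inertia theorems for matrices; compare [OS]. Let
$$0<\varepsilon<\varepsilon_0:=\min\Big\{1,\ \tfrac12\min_{s_n<0}|s_n|\Big\}.$$
The diagonal operator $S_\varepsilon=S+\varepsilon$ is boundedly invertible and has exactly $m$ negative entries. For $0\le r\le1$ and $\tau\in\mathbb R$,
$$
S_\varepsilon(rA-\varepsilon)-i\tau
=S_\varepsilon\big[(rA-i\tau S_\varepsilon^{-1})-\varepsilon\big].
$$
This operator is invertible, because $rA-i\tau S_\varepsilon^{-1}$ is skew-adjoint.

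Take as contour the boundary of a large half-disk in $\operatorname{Re}\lambda>0$. The rank of the corresponding Riesz projection of $S_\varepsilon(rA-\varepsilon)$ is then independent of $r$. At $r=0$ the operator is $-\varepsilon S_\varepsilon$, and the rank is $m$. Hence
$$T_\varepsilon=S_\varepsilon(A-\varepsilon)$$
has exactly $m$ eigenvalues, and no other spectrum, in $\operatorname{Re}\lambda>0$. Moreover, $\|T_\varepsilon-T\|\to0$ as $\varepsilon\to0$.

**Removing the damping.** Let $T_\varepsilon u=\lambda u$ with $\operatorname{Re}\lambda>0$ and $\|u\|=1$. Pair the equation $\lambda S_\varepsilon^{-1}u=(A-\varepsilon)u$ with $u$ and take real parts:
$$
\operatorname{Re}\lambda\,\sum_n\frac{|u_n|^2}{s_n+\varepsilon}=-\varepsilon<0 .
$$
The weights $1/(s_n+\varepsilon)$ are at least $1/2$ where $s_n\ge0$, and at least $-1/\varepsilon_0$ where $s_n<0$. Therefore

$$
\sum_{s_n<0}|u_n|^2\ge\frac{\varepsilon_0}{2+\varepsilon_0}. \tag{6}
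$$

We claim that these eigenvalues stay a positive distance from $i\mathbb R$ as $\varepsilon\to0$. Otherwise, along some sequence $\varepsilon_j\to0$, eigenvalues $\lambda_j$ converge to a point $ic\in i\mathbb R$, and their unit eigenvectors converge weakly to some $u$. The sum in (6) has only $m$ terms, so $u\ne0$. Norm convergence of $T_{\varepsilon_j}$ gives $Tu=icu$, which contradicts the lemma.

Choose $\delta>0$ so that, for all small $\varepsilon$, these $m$ eigenvalues lie in $\operatorname{Re}\lambda>\delta$. By Steps 1 and 2, $T$ has only finitely many nonimaginary spectral points. So we may also require that it has no spectrum in $0<\operatorname{Re}\lambda\le\delta$.

For large $\rho$ and small $\varepsilon$, the Riesz projections of $T$ and $T_\varepsilon$ for the region $\{\operatorname{Re}\lambda>\delta,\ |\lambda|<\rho\}$ have the same rank, namely $m$. This proves the assertion for $L_\Sigma$. Summing over the classes and using Step 3 gives the count $2\varkappa$ for $L$. ∎
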